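\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.2in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{\bf Remark}[section]
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cS}{\mathcal S}

\title[Smooth solutions from a polynomially small mesh size]
{Bounded numerical solutions with\\ a polynomially small mesh size imply existence of\\ a smooth solution to the Navier--Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Suppose that the finite element solution of the three-dimensional Navier--Stokes equations stays bounded in $L^4$ under all small perturbations of the force in finitely many modes. We prove that the unperturbed equations then have a smooth solution, under a mesh condition that is polynomial in the bound, the viscosity and the size of the perturbations. The condition is independent of the time interval, which may be infinite, and no stability of the flow is assumed. For a steady force, a finite computation of this kind certifies smoothness for all time exactly when no uniformly small change of the force causes blow-up. We also construct a finite element method that converges to a Leray--Hopf solution for all finite-energy data, without passing to subsequences and without assuming regularity or uniqueness.
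\end{abstract}

\maketitle

\section{Introduction}

The three-dimensional Navier--Stokes equations have global weak solutions \cite{Leray,Hopf}, but neither smoothness nor uniqueness can be taken for granted. A solution that blows up under a smooth force was constructed by OpenAI in 2026; see Lei and Ren \cite{LR} for a self-contained proof. Leray--Hopf solutions with rough data can be nonunique, with or without a force \cite{ABC,HQSZ}. Classical error estimates such as \cite{HR82} assume a smooth solution. This assumption therefore has to be checked for the flow at hand.

Several authors have shown that a computation can do the checking \cite{HR86,CCRT,DR,MP,Li,BGT}. Li \cite{Li} proved that a finite element solution bounded by $M$ in $L^\infty(0,T;L^4)$ certifies smoothness once the mesh sizes are below a threshold. His estimate for the threshold is $\exp(-C\mu^{-897}M^{900})$, where $\mu$ is the viscosity, and he asked for a different analysis that would improve it. Brunk, Giesselmann and Tscherpel \cite{BGT} recently obtained a computable criterion in the critical norm. They point out that it depends exponentially on $T$, as the earlier criteria do, and so is unsuited to long times. The exponential has a common origin. These results prove smoothness by proving that one computed trajectory is accurate, and in an unstable flow errors do grow exponentially. Can smoothness be certified on a mesh that is much too coarse to predict the trajectory?

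We show that it can. Consider
\begin{equation}\label{NS}
\partial_tu+u\cdot\nabla u-\mu\Delta u+\nabla p=f,\qquad \nabla\cdot u=0
\end{equation}
in a convex polyhedron $\Omega\subset\mathbb R^3$, with $u=0$ on $\partial\Omega$ and $u(0)=u^0$, and discretize it by the scheme of \cite{Li}. We perturb the force in the scheme by at most $\delta$ in finitely many modes, and require only that
$$
h+\sqrt{\mu\tau}\le c\,\delta\,\mu^{8}M^{-10}.
$$
If all the perturbed numerical solutions are bounded by $M$, then \eqref{NS} has a smooth solution for the given data. The numerical solutions may be far from one another, and $T=\infty$ is allowed. We prove a converse as well. If only one numerical solution is known to be bounded, the same mesh gives a smooth solution for a nearby force. Working with a set of numerical solutions is useful beyond singularities too: it yields guaranteed error bounds for all Leray--Hopf solutions, and a method that always converges.

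Our main tool is the Foias--Prodi mechanism \cite{FP}, in the feedback form used in data assimilation \cite{AOT,FMT,GNT}. In \cite{BP,BB} it gives regularity criteria based on observations of the exact solution. Here the exact solution is never observed, and the feedback occurs only in the proof. Treating unresolved scales as a bounded uncertainty goes back at least to \cite{ZM,GC}. Combining feedback with a change of measure is familiar from randomly forced equations \cite{KS}. The selection in Theorem \ref{T3} adapts the construction of Kuratowski and Ryll-Nardzewski \cite{KRN}; for enclosures of all solutions of an ordinary differential equation, see \cite{CG}.

The results are theoretical. The mesh is polynomial, but checking all perturbations is a global optimization problem. The version with polynomial cost certifies most nearby forces rather than the given one; see Remark \ref{Rcost}.

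\section{Notations and main results}

Let $\dot L^2$ and $\dot H^1$ be the closures, in $L^2$ and $H^1$, of the smooth divergence-free fields with compact support in $\Omega$. Put $\dot H^2=\dot H^1\cap H^2$, and let $\dot H^{-1}$ be the dual of $\dot H^1$. For $0<T\le\infty$ we abbreviate
$$
|v|=\|v\|_{L^2},\qquad \|v\|=\|\nabla v\|_{L^2},\qquad \|v\|_4=\|v\|_{L^4},\qquad \|g\|_\infty=\|g\|_{L^\infty(0,T;L^2)} .
$$
The Stokes operator $A$ has domain $\dot H^2$, and $\|v\|_{H^2}\le C|Av|$ by \cite{Dauge}. With $b(u,v,w)=-(v,u\cdot\nabla w)$ we have, on $\dot H^1$,
\begin{equation}\label{basic}
\|v\|_4\le|v|^{1/4}\|v\|^{3/4},\qquad |b(u,v,w)|\le\|u\|_4\|v\|_4\|w\|,\qquad b(u,v,v)=0 .
\end{equation}

Let $X_h\subset\dot H^1$ be a finite element space, with $L^2$-orthogonal projection $\Pi_h$, such that
\begin{equation}\label{FE}
|v-\Pi_hv|+h\|v-\Pi_hv\|\le Ch^l\|v\|_{H^l},\qquad \|v_h\|\le Ch^{-1}|v_h|
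\end{equation}
for $v\in\dot H^l$, $l=1,2$, and $v_h\in X_h$. The divergence-free subspaces of the quasi-uniform, inf-sup stable elements considered in \cite{Li} have these properties.

Until further notice, $u^0\in\dot H^1$ and $\|f\|_\infty<\infty$. A solution is \emph{strong} if it belongs to $L^2(0,t;\dot H^2)\cap H^1(0,t;\dot L^2)$ for every finite $t\le T$. Strong solutions exist locally, continue as long as $\|u(t)\|$ stays bounded, and are unique among Leray--Hopf solutions. They are smooth in the interior when the force is smooth; see \cite{Sohr}. We write $u[g]$ for the maximal strong solution with force $f+g$. We say that $u[0]$ is \emph{robustly strong} if there is $\delta_0>0$ such that $u[g]$ is strong up to time $T$ whenever $\|g\|_\infty\le\delta_0$. This does not require $u[g]$ to stay near $u[0]$.

Let $t_n=n\tau$, with $T=t_N$ if $T$ is finite, and let $D_\tau v^{n+1}=(v^{n+1}-v^n)/\tau$. For forces, the superscript $n+1$ denotes the average over $(t_n,t_{n+1})$. Starting from $u_h^0=\Pi_hu^0$, define $u_h^{n+1}\in X_h$ by
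\begin{equation}\label{scheme}
(D_\tau u_h^{n+1},v)+b(u_h^n,u_h^{n+1},v)+\mu(\nabla u_h^{n+1},\nabla v)=(f^{n+1}+g^{n+1},v)\quad\forall\,v\in X_h .
\end{equation}
This linear problem is uniquely solvable by \eqref{basic}. The numerical solution $u_{h,\tau}[g]$ equals $u_h^n$ on $(t_{n-1},t_n]$ and $u_h^0$ at $t=0$. An exact or numerical solution is \emph{bounded by $M$} if its $L^4$ norm is at most $M$ at all times.

Let $M$ and $\delta>0$ satisfy
\begin{equation}\label{data}
M\ge\mu,\qquad \mu\|u^0\|+\|f\|_\infty+\delta\le M^2 .
\end{equation}
Put $\kappa=(64M/\mu)^8$, and let $Z$ be the span of the eigenfunctions of $A$ with eigenvalue at most $\kappa$. Comparison with the Dirichlet Laplacian gives $d:=\dim Z\le C(M/\mu)^{12}$. Divide the time axis into blocks of length $\theta$, a multiple of $\tau$. Let $\cZ_s$ be the set of $Z$-valued functions $g$ that are constant on each block and satisfy $\|g\|_\infty\le s$. For finite $T$ this is a product of $J=\lceil T/\theta\rceil$ balls, and we measure fractions of it by volume.

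\begin{theorem}\label{T1}
There are positive constants $c_*$ and $C_*$, depending only on $\Omega$ and the constants in \eqref{FE}, with the following property. Let $0<T\le\infty$, assume \eqref{data} and $\mu\kappa\theta\le c_*$, and suppose that $\eps=h+\sqrt{\mu\tau}$ satisfies
\begin{equation}\label{mesh}
\eta:=C_*\mu^{-8}M^{10}\eps\le\delta .
\end{equation}
\begin{enumerate}
\item[(i)] If $u_{h,\tau}[g_h]$ is bounded by $M$ for every $g_h\in\cZ_\delta$, then \eqref{NS}, with the given $u^0$ and $f$, has a unique strong solution up to time $T$. It is bounded by $2M$ and is robustly strong.
\item[(ii)] If $u_{h,\tau}[g_h]$ is bounded by $M$ for one $g_h\in\cZ_\delta$, for instance $g_h=0$, then there is $g\in g_h+\cZ_\eta$ such that $u[g]$ is strong up to time $T$, is bounded by $2M$, and satisfies
\begin{equation}\label{shadow}
\|u[g]-u_{h,\tau}[g_h]\|_\infty\le\eps':=C_*\mu^{-1}M^2\eps .
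\end{equation}
\item[(iii)] Let $T<\infty$. If $u_{h,\tau}[g_h]$ is bounded by $M$ on a fraction $\beta$ of $\cZ_\delta$, then $u[g]$ is strong up to time $T$ on a fraction at least $\beta-Jd\,\eta/\delta$ of $\cZ_\delta$.
\end{enumerate}
\end{theorem}

The criterion in (i) is also necessary, and it reduces to a finite computation even when $T=\infty$.

\begin{theorem}\label{T2}
Assume either that $T<\infty$ and $u[0]$ is strong, or that $T=\infty$, $f$ is independent of time and $u[0]$ is robustly strong. Then there are $M$ and $\delta$ satisfying \eqref{data} such that the hypothesis of Theorem \ref{T1}(i) holds whenever \eqref{mesh} holds and $\mu\kappa\theta\le c_*$.

In the second case, for each such mesh there is a finite union $\mathcal B\subset\{v\in X_h:\|v\|_4<M\}$ of closed balls, containing $u_h^0$, such that one step of \eqref{scheme} with any $|g^{n+1}|\le\delta$ maps $\mathcal B$ into its interior.
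\end{theorem}

The existence of such a set $\mathcal B$ implies the hypothesis of Theorem \ref{T1}(i). The one-step map is locally Lipschitz, and only the projection of $g^{n+1}$ onto $X_h$ enters it. Hence the strict inclusion can be verified from finitely many single steps.

The same mesh also controls extreme statistics of the flow.

\begin{corollary}\label{C1}
Assume the hypotheses of Theorem \ref{T1}(i). Let $\mathcal J$ be a real functional that is $1$-Lipschitz for $\|\cdot\|_\infty$, such as $\mathcal J(v)=\limsup_{t\to\infty}t^{-1}\int_0^t|v|\dd s$ when $T=\infty$. Let $m(s)$ and $m_h(s)$ be the suprema of $\mathcal J(u[g])$ and $\mathcal J(u_{h,\tau}[g])$ over $g\in\cZ_s$. If $\eta\le\delta/2$, then
$$
m_h(s-\eta)-\eps'\le m(s)\le m_h(s+\eta)+\eps'\qquad\text{for }\eta\le s\le\delta-\eta ,
$$
and $\int_\eta^{\delta-\eta}|m(s)-m_h(s)|\dd s\le CM\eta$, where $C$ depends only on $\Omega$.
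\end{corollary}

\begin{remark}
The hypothesis of Theorem \ref{T1}(i) is stronger than that of \cite{Li}, which concerns $u_{h,\tau}[0]$ alone. For finite $T$ it says that one numerical solution is bounded, namely the one of largest norm over the compact set $\cZ_\delta$. We do not claim that a bound on $u_{h,\tau}[0]$ alone certifies $u[0]$ under \eqref{mesh}, nor that these two functions are close.
\end{remark}

\begin{remark}\label{Rcost}
An exhaustive check of (i) may take exponentially many time steps in the number of unknowns. In contrast, (iii) needs only a few ordinary simulations. Choose $\theta$ comparable to $(\mu\kappa)^{-1}$, so that $Jd\le C(1+\mu T)(M/\mu)^{20}$, and choose the mesh so that $Jd\,\eta/\delta\le\alpha$. Run the scheme with $k$ independent uniform samples from $\cZ_\delta$. If more than a fraction $2\alpha$ of these forces cause blow-up, then the probability that all $k$ runs are bounded by $M$ is at most $e^{-\alpha k}$. The number of arithmetic operations is polynomial in $M$, $\mu^{-1}$, $T$, $\delta^{-1}$, $\alpha^{-1}$ and $k$.
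\end{remark}

Our last result requires no bound in $L^4$. Let $T<\infty$, $u^0\in\dot L^2$ and $f\in L^2(0,T;L^2)$, and put $Y=L^2(0,T;\dot L^2)$. For $v\in L^2(0,T;\dot H^1)$ and $\phi\in\dot H^1$, set
\begin{align*}
\langle\Gamma[v](t),\phi\rangle&=\int_0^t\big[\mu(\nabla v,\nabla\phi)+b(v,v,\phi)-(f,\phi)\big]\dd s,\\
D[v](t)&=\int_0^t\big[\mu\|v\|^2-(f,v)\big]\dd s .
\end{align*}
The set $\cS$ of Leray--Hopf solutions consists of those $u\in L^2(0,T;\dot H^1)$ with two properties: $u(t)-u^0+\Gamma[u](t)=0$ for a.e.\ $t$, and $\frac12|u|^2+D[u]$ agrees a.e.\ with a nonincreasing function bounded above by $\frac12|u^0|^2$. The second property is the strong energy inequality. The set $\cS$ is nonempty \cite{Sohr}, and its elements satisfy
$$
\max\Big(\|u\|_\infty^2,\ \mu\int_0^T\|u\|^2\dd t\Big)\le K_0:=\big(|u^0|+\|f\|_{L^1(0,T;L^2)}\big)^2 .
$$

Put $\rho=(h+\tau)^{1/16}$, and let $\|\cdot\|_*$ be the dual norm of $(X_h,\|\cdot\|)$. Let $\cS_{h,\tau}$ be the compact set of step functions $v$, with values $v^n\in X_h$ on $(t_{n-1},t_n]$, such that
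\begin{align}
&\mu\tau\sum_{n=1}^N\|v^n\|^2\le K_0,\qquad \tau\sum_{n=1}^N\big\|v^n-u^0+\Gamma[v](t_n)\big\|_*\le\rho,\label{adm1}\\
&\tau\sum_{n=1}^N\Big|\tfrac12|v^n|^2+D[v](t_n)-E^n\Big|\le\rho\quad\text{for some }\tfrac12|u^0|^2\ge E^1\ge\dots\ge E^N.\label{adm2}
\end{align}

To select one element, fix a dense sequence $(z_i)$ in $Y$ once and for all. For a nonempty closed set $F\subset Y$, define
\begin{equation}\label{select}
F_0=F,\qquad F_j=\{y\in F_{j-1}:\|y-z_{i_j}\|_Y\le2^{-j}\},
\end{equation}
where $i_j=i_j(F)$ is the least index for which this set is nonempty. Apply this to the closed $\rho$-neighbourhood $F$ of $\cS_{h,\tau}$. Let $u^*_{h,\tau}$ be any element of $\cS_{h,\tau}$ within distance $\rho$ of a point of $F_N$.

\begin{theorem}\label{T3}
There is $h_0>0$, depending only on $\Omega$, $\mu$, $T$, the norms of the data and the constants in \eqref{FE}, such that for $h+\tau\le h_0$ every $u\in\cS$ lies within distance $\rho$ of $\cS_{h,\tau}$ in $Y$. In particular,
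\begin{equation}\label{apost}
\|u-u^*_{h,\tau}\|_Y\le\operatorname{diam}\cS_{h,\tau}+\rho\qquad\text{for every }u\in\cS .
\end{equation}
As $h+\tau\to0$, the sets $\cS_{h,\tau}$ converge to $\cS$ in the Hausdorff metric of $Y$, and $u^*_{h,\tau}$ converges in $Y$ to one Leray--Hopf solution, which is independent of the meshes.
\end{theorem}

\begin{remark}
The right-hand side of \eqref{apost} tends to zero exactly when the Leray--Hopf solution is unique, whether or not it is smooth. Each nonemptiness test in \eqref{select} is finite-dimensional, because one may project $y$ orthogonally onto the span of the step functions and the centres involved. The method is not a time-stepping method. We claim neither efficiency nor a rate of convergence for it, and if uniqueness fails the limit may depend on $(z_i)$.
\end{remark}

\section{Proofs of Theorems \ref{T1} and \ref{T2}}

Replacing $(u,f,t,M,\delta)$ by $(u/\mu,f/\mu^2,\mu t,M/\mu,\delta/\mu^2)$, we may assume $\mu=1$. The letter $C$ denotes constants that depend only on $\Omega$ and \eqref{FE}. We fix $c_*\le1/2$ first and $C_*\ge1$ last. By \eqref{data} and \eqref{mesh},
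\begin{equation}\label{small}
M\ge1,\qquad \eps M^4\le C_*^{-1},\qquad \eps\le\eta\le\delta,\qquad \kappa\tau\le\kappa\theta\le c_* .
\end{equation}
Thus every quantity of the form $C\eps^{1/4}M^2$ below is at most $M/4$ when $C_*$ is large. Let $P$ be the $L^2$-orthogonal projection onto $Z$.

\subsection{Local estimates}

The first lemma involves no discretization and holds for every $M\ge1$.

\begin{lemma}\label{L1}
Let $u$ be a strong solution on $[0,t^*]$ with force $F$. Assume that $\|u(0)\|\le M^2$, $|F(t)|\le3M^2$ and $\|u(t)\|_4\le3M$. Then
\begin{equation}\label{reg1}
|APu(t)|\le CM^6,\qquad \|u(t)-Pu(t)\|\le CM^2 .
\end{equation}
For an interval $I\subset[0,t^*]$ with $\kappa|I|\le2$, let $\bar u$ be the average of $u$ over $I$, and put $a(I)=\int_I(|\partial_tu|^2+|Au|^2)\dd t$. Then, for $t\in I$,
\begin{equation}\label{reg2}
a(I)\le CM^4,\qquad |u(t)-\bar u|^2\le|I|\,a(I),\qquad \|u(t)-\bar u\|^2\le3a(I).
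\end{equation}
\end{lemma}

\begin{proof}
Write $\partial_tu+Au=G$, where $G$ is the projection of $F-u\cdot\nabla u$ onto $\dot L^2$. By \eqref{basic}, $|A^{-1/2}G|\le CM^2$. The operator $A^{3/2}e^{-sA}P$ has norm at most $C\min(\kappa,s^{-1})^{3/2}$, whose integral over $(0,\infty)$ is $C\kappa^{1/2}$. Duhamel's formula gives
$$
|APu(t)|\le\kappa^{1/2}\|u(0)\|+C\kappa^{1/2}M^2\le CM^6 .
$$

The Gagliardo--Nirenberg inequality $\|\nabla u\|_4\le C\|u\|_4^{1/5}|Au|^{4/5}$ and Young's inequality give
$$
|G|\le3M^2+CM^{6/5}|Au|^{4/5}\le\tfrac14|Au|+CM^6 .
$$
Put $y=u-Pu$ and test the equation with $Ay$. We obtain
$$
\frac{\rm d}{{\rm d}t}\|y\|^2+|Ay|^2\le CM^{12}.
$$
Since $|Ay|^2\ge\kappa\|y\|^2$, it follows that $\|y\|^2\le CM^4$, which proves \eqref{reg1}. Integrating over $I$ and using $\partial_tu=G-Au$ gives $a(I)\le CM^4$.

The second bound in \eqref{reg2} is the Cauchy--Schwarz inequality. For the third, let $z=u-\bar u$. Then $\int_I|z|^2\le|I|^2a(I)$ and $\int_I|Az|^2\le a(I)$. Therefore
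$$
\|z(t)\|^2\le\frac1{|I|}\int_I|z||Az|\dd s+2\int_I|\partial_tz||Az|\dd s\le3a(I).\qedhere
$$
\end{proof}

\subsection{An error estimate without Gronwall's inequality}

We compare $u=u[g]$ with $u_{h,\tau}[g_h]$ for two different perturbations. Put
$$
w^j=\Pi_hu(t_j),\qquad e^j=u_h^j-w^j,
$$
so that $e^0=0$. Let $t_{m(j)}$ be the left endpoint of the block containing $(t_j,t_{j+1})$. The perturbations will be linked by
\begin{equation}\label{link}
|g(t)-g_h(t)-\kappa Pe^{m(j)}|\le\eps\qquad\text{for a.e.\ }t\in(t_j,t_{j+1}).
\end{equation}
We denote by $(H_n)$ the following statement: $u$ is strong on $[0,t_n]$, and
$$
\|u(t)\|_4\le2M\quad(t\le t_n),\qquad \|u_h^j\|_4\le2M,\quad \kappa|e^j|\le\eta\quad(j\le n).
$$
By \eqref{basic} and \eqref{FE}, $|u^0-u_h^0|\le\eps'$ and $\|u^0-u_h^0\|_4\le M/4$. Hence $(H_0)$ holds if either $\|u^0\|_4\le M$ or $\|u_h^0\|_4\le M$.

\begin{lemma}\label{L2}
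Assume $(H_n)$, assume \eqref{link} for $j\le n$, and let $|g(t)|\le3\delta$ on $(0,t_{n+1})$. Then $u$ is strong on $[0,t_{n+1}]$, and for $t\in[t_n,t_{n+1}]$,
\begin{equation}\label{step}
\kappa|e^{n+1}|\le\eta,\qquad |u(t)-u_h^{n+1}|\le\eps',\qquad \|u(t)-u_h^{n+1}\|_4\le M/4 .
\end{equation}
In particular, $(H_{n+1})$ holds if either $\|u_h^{n+1}\|_4\le M$ or $\|u(t_{n+1})\|_4\le M$.
\end{lemma}

\begin{proof}
\emph{Step 1: continuation.} Let $t\in[t_n,t_{n+1}]$, and suppose that $u$ is strong with $\|u\|_4\le3M$ up to time $t$. Lemma \ref{L1} and \eqref{basic} give
$$
\|u(t)\|\le CM^6,\qquad \|u(t)-u(t_n)\|_4\le C\tau^{1/8}M^2\le M/4 .
$$
By local existence and continuity, $u$ is strong on $[0,t_{n+1}]$ and $\|u\|_4\le3M$ there. Next apply \eqref{FE} with $l=2$ to $Pu$ and with $l=1$ to $u-Pu$. By \eqref{reg1} and \eqref{small}, for $j\le n+1$,
\begin{equation}\label{proj}
|u(t_j)-w^j|\le ChM^2,\qquad \|u(t_j)-w^j\|\le CM^2,\qquad \|w^j\|_4\le4M .
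\end{equation}

\emph{Step 2: consistency.} Fix $j\le n$. A bar denotes the average over $I_j=(t_j,t_{j+1})$, and $a_j=a(I_j)$. Averaging the exact equation and subtracting it from \eqref{scheme} gives, for $v\in X_h$,
\begin{multline}\label{erreq}
(D_\tau e^{j+1},v)+(\nabla e^{j+1},\nabla v)+\kappa(Pe^{m(j)},v)\\
+b(u_h^j,e^{j+1},v)+b(e^j,w^{j+1},v)=r^{j+1}(v),
\end{multline}
where
\begin{align*}
r^{j+1}(v)={}&(\nabla(\bar u-w^{j+1}),\nabla v)+\overline{b(u,u,v)}-b(w^j,w^{j+1},v)\\
&+(g_h^{j+1}-g^{j+1}+\kappa Pe^{m(j)},v).
\end{align*}
For $t\in I_j$ and $i\in\{j,j+1\}$, write
$$
z:=u(t)-w^i=(u(t)-\bar u)+(\bar u-\Pi_h\bar u)+\Pi_h(\bar u-u(t_i)).
$$
Since $|A\bar u|^2\le a_j/\tau$, estimates \eqref{FE} and \eqref{reg2} give
$$
\tau\|z\|^2\le C(\tau+h^2)a_j,\qquad \tau|z|^2\le C(\tau^2+h^4)a_j .
$$
Moreover $M\|z\|_4\le M^4|z|+\|z\|$ by \eqref{basic}. Let $R_{j+1}$ be the norm of $r^{j+1}$ on $(X_h,\|\cdot\|)$. Using $\eps M^4\le1$ and \eqref{link}, we find
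\begin{equation}\label{res}
\tau R_{j+1}^2\le C\eps^2(a_j+\tau).
\end{equation}

\emph{Step 3: stability.} Define
$$
N_j^2=\|e^j\|^2+\kappa|Pe^j|^2,\qquad q_{j+1}=\kappa^{1/2}\,|P(e^{j+1}-e^{m(j)})| .
$$
The definition of $Z$ gives $\kappa|e^j|^2\le N_j^2$. Hence, by \eqref{basic},
\begin{equation}\label{key}
\|e^j\|_4\le\kappa^{-1/8}N_j=\frac{N_j}{64M}.
\end{equation}
Take $v=e^{j+1}$ in \eqref{erreq}. By \eqref{proj} and \eqref{key},
\begin{equation}\label{en}
\tfrac12D_\tau|e^{j+1}|^2+N_{j+1}^2\le\big(\tfrac1{16}N_j+R_{j+1}+q_{j+1}\big)N_{j+1}.
\end{equation}

To estimate $q_{j+1}$, let $\zeta\in Z$ with $|\zeta|=1$, so that $\|\Pi_h\zeta\|\le C\kappa^{1/2}$. Test \eqref{erreq} with $\Pi_h\zeta$ and sum from $m(j)$ to $j$. By $(H_n)$, \eqref{proj} and \eqref{key},
$$
q_{j+1}\le C\kappa\tau\sum_{i=m(j)}^j(N_i+N_{i+1}+R_{i+1})+\kappa\theta\,\kappa^{1/2}|Pe^{m(j)}| .
$$
Since $\kappa^{1/2}|Pe^{m(j)}|\le N_{j+1}+q_{j+1}$ and $\kappa\theta\le1/2$, this yields
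\begin{equation}\label{q}
q_{j+1}\le C\kappa\tau\sum_{i=m(j)}^j(N_i+N_{i+1}+R_{i+1})+2\kappa\theta N_{j+1}.
\end{equation}

Put $\omega=1+\kappa\tau/2$ and $[x]^2=\tau\sum_{j=0}^n\omega^jx_{j+1}^2$. The sum in \eqref{q} has at most $\theta/\tau$ terms. Also $N_0=0$ and $\omega^{\theta/\tau}\le2$. The triangle inequality therefore gives $[q]\le C\kappa\theta([N]+[R])$. We fix $c_*$ so that
$$
[q]\le\tfrac18([N]+[R]).
$$
Multiply \eqref{en} by $2\tau\omega^j$, use $(\omega-1)|e^{j+1}|^2\le\frac\tau2N_{j+1}^2$, and sum over $j\le n$. This gives
$$
\omega^{n+1}|e^{n+1}|^2+\tfrac32[N]^2\le\tfrac14[N]^2+2([R]+[q])[N]\le[N]^2+C[R]^2 .
$$
Together with \eqref{res}, we conclude that
\begin{equation}\label{main}
|e^{n+1}|^2+\tau\|e^{n+1}\|^2\le C\eps^2\sum_{j=0}^n\exp\Big(-\frac{\kappa(t_n-t_j)}4\Big)(a_j+\tau)\le C\eps^2M^4 .
\end{equation}
For the last inequality, group the steps into intervals of length comparable to $\kappa^{-1}$, apply \eqref{reg2} on each, and sum the geometric series.

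\emph{Step 4: conclusion.} By \eqref{main}, $\kappa|e^{n+1}|\le C\eps M^{10}\le\eta$ for large $C_*$. As in \cite{Li}, we combine the two terms in \eqref{main} with the inverse inequality:
$$
\|e^{n+1}\|\le C\eps M^2\min(h^{-1},\tau^{-1/2})\le CM^2 .
$$
With \eqref{reg2} and \eqref{proj}, this gives $|u(t)-u_h^{n+1}|\le C\eps M^2$ and $\|u(t)-u_h^{n+1}\|\le CM^2$. Hence $\|u(t)-u_h^{n+1}\|_4\le C\eps^{1/4}M^2\le M/4$, and \eqref{step} follows.
\end{proof}

\subsection{Global existence based on numerical solutions}

\begin{proof}[Proof of Theorem \ref{T1}]
(i) Let $g=g_1+g_2$, where $g_1\in\cZ_{\delta-\eta}$ and $\|g_2\|_\infty\le\eps$. We construct the numerical perturbation block by block:
$$
g_h=g_1-\kappa Pe^{m(j)}\qquad\text{on }(t_j,t_{j+1}).
$$
The statement $(H_0)$ holds. Assume $(H_n)$. Then $g_h$ is defined up to the end of the block containing $(t_n,t_{n+1})$, and its extension by zero belongs to $\cZ_\delta$. The hypothesis therefore gives $\|u_h^{n+1}\|_4\le M$, and Lemma \ref{L2} gives $(H_{n+1})$.

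By induction, $u[g]$ is strong up to time $T$ and bounded by $2M$. Moreover, \eqref{shadow} holds with $g_h\in g_1+\cZ_\eta$. Taking $g_1=0$ proves (i), with $\delta_0=\eps$.

(ii) Now $g_h$ is given, and we construct $g=g_h+\kappa Pe^{m(j)}$ block by block. Under $(H_n)$ we have $|g|\le\delta+\eta\le2\delta$ on $(0,t_{n+1})$. Since $\|u_h^{n+1}\|_4\le M$, Lemma \ref{L2} gives $(H_{n+1})$. Induction and \eqref{step} prove (ii).

(iii) Identify a perturbation with the vector of its block values in $Z^J$. Let $\mathcal E$ be the compact set of those $g_h\in\cZ_{\delta-\eta}$ whose numerical solution is bounded by $M$. On $\mathcal E$, the map $g_h\mapsto g$ from (ii) has the triangular form
$$
(x_1,\dots,x_J)\longmapsto\big(x_1,\ x_2+s_2(x_1),\ \dots,\ x_J+s_J(x_1,\dots,x_{J-1})\big).
$$
Each $s_k$ is continuous on the corresponding projection of $\mathcal E$, because strong and numerical solutions depend continuously on the force. Extend $s_k$ by zero. The resulting map is a Borel bijection of $Z^J$, and it preserves volume by Fubini's theorem. By (ii), it sends $\mathcal E$ into the set of $g\in\cZ_\delta$ for which $u[g]$ is strong. Finally,
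$$
\frac{\operatorname{vol}\mathcal E}{\operatorname{vol}\cZ_\delta}\ge\beta-\big(1-(1-\eta/\delta)^{Jd}\big)\ge\beta-Jd\,\eta/\delta .\qedhere
$$
\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
The upper bound for $m(s)$ follows from the proof of (i) with $g_2=0$, and the lower bound follows from (ii). Since $m_h$ is nondecreasing,
$$
|m(s)-m_h(s)|\le m_h(s+\eta)-m_h(s-\eta)+\eps' .
$$
The integral of the right-hand side over $[\eta,\delta-\eta]$ is at most $2\eta(m_h(\delta)-m_h(0))+\delta\eps'$. All the numerical solutions are bounded by $M$, so $m_h(\delta)-m_h(0)\le CM$. Also $\delta\eps'\le M\eta$ by \eqref{data}.
\end{proof}

\subsection{The converse}

We first show that the absence of blow-up for all nearby forces implies a uniform bound.

\begin{lemma}\label{L3}
Under either assumption of Theorem \ref{T2}, there are $\delta_1>0$ and $M_0$ such that $u[g]$ is strong up to time $T$ and bounded by $M_0$ whenever $\|g\|_\infty\le\delta_1$.
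\end{lemma}

\begin{proof}
We begin with a compactness observation. Let $v_k$ be maximal strong solutions with forces $f+\gamma_k$ on a finite interval $[0,S]$. Suppose that $v_k(0)\rightharpoonup v^0$ in $\dot H^1$ and that $\gamma_k\to\gamma$ weakly-$*$ in $L^\infty(0,S;L^2)$. Let $v$ be the maximal strong solution with data $v^0$ and $f+\gamma$. Let $K>\sup_k\|v_k(0)\|_4$, and suppose that $\|v_k\|_4$ first reaches $K$ at a time $\sigma_k\le S$.

Lemma \ref{L1}, with a large $M$ independent of $k$, bounds $v_k$ on $[0,\sigma_k]$ in $L^\infty\dot H^1\cap L^2\dot H^2\cap H^1\dot L^2$. It also makes these functions equicontinuous in $L^4$. Along a subsequence, $\sigma_k\to\sigma>0$, and $v_k$ converges in $L^4$ locally uniformly on $[0,\sigma)$. The limit is a strong solution on $[0,\sigma]$, so it equals $v$. In particular,
\begin{equation}\label{hit}
\|v(\sigma)\|_4=K .
\end{equation}

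Let $T<\infty$, and take $K=M_0=1+\sup_t\|u[0](t)\|_4$. If the lemma failed, the observation would apply with $\gamma_k\to0$ and $v=u[0]$. This contradicts \eqref{hit}.

Now let $T=\infty$, and put $\delta_1=\delta_0/2$, where $\delta_0$ comes from the definition of a robustly strong solution. Suppose that $\|g_k\|_\infty\le\delta_1$ and $\|u[g_k](t_k')\|_4\to\infty$. If $(t_k')$ has a bounded subsequence, then \eqref{hit} holds for arbitrarily large $K$. So $u[\gamma]$ blows up, although $\|\gamma\|_\infty\le\delta_1$. This is impossible, and hence $t_k'\to\infty$.

The energy inequality gives $s_k\in[t_k'-1,t_k']$ for which $\|u[g_k](s_k)\|$ is bounded. Apply the observation with $S=1$, $v_k=u[g_k](s_k+\cdot)$ and $\gamma_k=g_k(s_k+\cdot)$, passing to a subsequence. Since $K$ is arbitrary, the limit $v$ blows up by time $1$. Also $d_k:=v-v_k\to0$ in $C([0,\sigma/2];L^4)$ for some $\sigma>0$.

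We claim that $\|\nabla d_k\|_4$ is uniformly bounded on $[\sigma/4,\sigma/2]$. Interpolation gives $D(A^{7/8})\subset H^{7/4}\subset W^{1,4}$. By Duhamel's formula, the integrable function $y(t)=|A^{7/8}v_k(t)|$ satisfies
$$
y(t)\le K't^{-3/8}+K'\int_0^t(t-s)^{-7/8}(1+y(s))\dd s\qquad(0<t\le\sigma/2),
$$
with $K'$ independent of $k$. The singular Gronwall lemma \cite[Lemma 7.1.1]{Henry} gives $y(t)\le K''t^{-3/8}$. The same bound holds for $v$, and the claim follows.

Let $\chi$ increase smoothly from $0$ to $1$ on $[\sigma/4,\sigma/2]$. The field $v_k+\chi d_k$ solves the equations with the perturbation
$$
(1-\chi)\gamma_k+\chi\gamma+\chi'd_k-\chi(1-\chi)\,d_k\cdot\nabla d_k .
$$
Its norm in $L^\infty L^2$ is at most $\delta_1+o(1)$, which is less than $\delta_0$ for large $k$. Follow $u[g_k]$ until time $s_k$, and follow this field afterwards. The resulting solution starts from $u^0$ and blows up, which contradicts the choice of $\delta_0$.
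\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Put $\delta=\delta_1/3$, and choose $M\ge2M_0$ satisfying \eqref{data}. Let $g_h$ be any perturbation with $\|g_h\|_\infty\le2\delta$, and construct $g=g_h+\kappa Pe^{m(j)}$ block by block. Under $(H_n)$ we have $|g|\le3\delta=\delta_1$ on $(0,t_{n+1})$, so $\|u(t_{n+1})\|_4\le M/2$ by Lemma \ref{L3}. Lemma \ref{L2} gives $(H_{n+1})$. By induction and \eqref{step}, $u_{h,\tau}[g_h]$ is bounded by $3M/4$. This proves the first assertion.

Let $T=\infty$, and let $\mathcal R\subset X_h$ be the set of all values taken by these numerical solutions. Denote one step of \eqref{scheme} by $v^+=\Phi(v,g)$. Since $f$ is steady, $\Phi(v',g')\in\mathcal R$ whenever $v'\in\mathcal R$ and $|g'|\le2\delta$. Furthermore, $\Phi(v,g)=\Phi(v',g')$ if $g'-g\in X_h$ is defined by
$$
(g'-g,\phi)=\tau^{-1}(v-v',\phi)-b(v-v',v^+,\phi)\qquad\forall\,\phi\in X_h .
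$$
The space $X_h$ is finite-dimensional, $\mathcal R$ is bounded, and $|v^+|\le|v|+\tau|f+g|$. Hence there is $r>0$ such that $|g'|\le2\delta$ whenever $v'\in\mathcal R$, $|v-v'|\le r$ and $|g|\le\delta$. After decreasing $r$, we also have $\|v\|_4<M$ for all such $v$.

Cover the closure of $\mathcal R$ by finitely many open balls of radius $r$ centred in $\mathcal R$, and let $\mathcal B$ be the union of their closures. Then $\Phi(\mathcal B,g)\subset\mathcal R\subset\operatorname{int}\mathcal B$ for $|g|\le\delta$.
\end{proof}

\section{Proof of Theorem \ref{T3}}

In this section $K$ denotes constants that depend only on the quantities listed in Theorem \ref{T3}. We write $I_n=(t_{n-1},t_n]$, and $\lceil t\rceil=t_n$ for $t\in I_n$.

\subsection{Every weak solution is close to the discrete set}

Let $u\in\cS$, and let $\bar u$ be the step function of its averages over the intervals $I_n$. Let $R_h$ be the orthogonal projection of $(\dot H^1,\|\cdot\|)$ onto $X_h$, and put $v=R_h\bar u$. We show that $v\in\cS_{h,\tau}$. First,
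\begin{equation}\label{contr}
\int_{I_n}\|v\|^2\dd t\le\int_{I_n}\|u\|^2\dd t ,
\end{equation}
which gives the first condition in \eqref{adm1}.

By \eqref{basic} and the energy bound, $\|\partial_tu\|_{L^{4/3}\dot H^{-1}}\le K$. Hence $\|u-\bar u\|_{L^2\dot H^{-1}}\le K\tau^{3/4}$, and interpolation with $L^2\dot H^1$ gives $\|u-\bar u\|_Y\le K\tau^{3/8}$. The Aubin--Nitsche argument gives $|z-R_hz|\le Ch\|z\|$. With $\xi=h+\tau^{3/8}\le1$, we obtain
\begin{equation}\label{rec}
\|u-v\|_Y\le K\xi,\qquad \|u-v\|_{L^2L^4}\le K\xi^{1/4}.
\end{equation}

For a.e.\ $t\in I_n$, the equation for $u$ gives
$$
v^n-u^0+\Gamma[v](t_n)=(v-u)(t)+(\Gamma[v]-\Gamma[u])(t_n)+\big(\Gamma[u](t_n)-\Gamma[u](t)\big).
$$
The viscous part of the second term vanishes on $X_h$. Its nonlinear part has norm at most $K\xi^{1/4}$, by \eqref{basic} and \eqref{rec}. The function $\Gamma[u]$ has total variation at most $K$ in $\dot H^{-1}$. Integrating in $t$, we see that the second sum in \eqref{adm1} is at most $K\xi^{1/4}$.

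Let $E$ be the nonincreasing representative of $\frac12|u|^2+D[u]$, and set
$$
E^n=\frac1\tau\int_{I_n}E\dd t-\mu\int_0^{t_n}(\|u\|^2-\|v\|^2)\dd t .
$$
By \eqref{contr}, this sequence is nonincreasing and bounded above by $\frac12|u^0|^2$. The quantity $\frac12|v^n|^2+D[v](t_n)-E^n$ is the average over $t\in I_n$ of
$$
\tfrac12\big(|v(t)|^2-|u(t)|^2\big)+D[u](t_n)-D[u](t)+\int_0^{t_n}(f,u-v)\dd s .
$$
Since $D[u]$ has total variation at most $K$, the sum in \eqref{adm2} is at most $K\xi$.

Finally, $\xi^{1/4}\le C(h+\tau)^{3/32}=o(\rho)$. Thus, for $h+\tau\le h_0$, we have $v\in\cS_{h,\tau}$ and $\|u-v\|_Y\le\rho$. This proves the first assertion of the theorem and \eqref{apost}.

\subsection{Compactness}

Let $v_k\in\cS_{h_k,\tau_k}$, with $h_k+\tau_k\to0$. We show that a subsequence converges in $Y$ to an element of $\cS$.

By \eqref{adm1}, $(v_k)$ is bounded in $L^2\dot H^1$. By \eqref{adm2}, $|v_k(t)|^2$ is at most a constant plus a function that tends to zero in $L^1(0,T)$. Hence the functions $|v_k|^2$ are uniformly integrable.

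Fix an eigenfunction $\phi$ of $A$, and put $\phi_k=\Pi_{h_k}\phi$, so that $\phi_k\to\phi$ in $\dot H^1$. By \eqref{adm1},
\begin{equation}\label{lim}
(v_k(t),\phi)-(u^0,\phi_k)+\langle\Gamma[v_k](\lceil t\rceil),\phi_k\rangle\to0\quad\text{in }L^1(0,T).
\end{equation}
The last term is uniformly bounded and has uniformly bounded variation. So $(v_k,\phi)$ is relatively compact in $L^1(0,T)$, and by uniform integrability also in $L^2(0,T)$. The bound in $L^2\dot H^1$ makes the high modes uniformly small in $Y$. A subsequence therefore converges to some $u$, strongly in $Y$ and weakly in $L^2\dot H^1$. By \eqref{basic} it also converges strongly in $L^2L^4$. Passing to the limit in \eqref{lim} gives $u(t)-u^0+\Gamma[u](t)=0$ for a.e.\ $t$.

By Helly's theorem, we may assume that $\mu\int_0^{\lceil t\rceil}\|v_k\|^2\dd s$ converges a.e.\ to $\mu\int_0^t\|u\|^2\dd s+\lambda(t)$ for some function $\lambda$. Weak lower semicontinuity on subintervals shows that $\lambda$ is a.e.\ nonnegative and nondecreasing. Along a further subsequence, the nonincreasing step functions with values $E^n$ from \eqref{adm2} converge a.e.\ to $\frac12|u|^2+D[u]+\lambda$. Subtracting $\lambda$ shows that $u$ satisfies the strong energy inequality. Thus $u\in\cS$.

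Together with the previous subsection, this proves that $\cS$ is compact and that $\cS_{h,\tau}\to\cS$ in the Hausdorff metric.

\subsection{Convergence without subsequences}

Apply \eqref{select} to $\cS$. The resulting nested compact sets shrink to one point $u^*\in\cS$. Let $F^{h,\tau}$ be the closed $\rho$-neighbourhood of $\cS_{h,\tau}$. It contains $\cS$ for $h+\tau\le h_0$, and it converges to $\cS$ in the Hausdorff metric.

We claim that, for each $j$, $i_j(F^{h,\tau})=i_j(\cS)$ for all sufficiently small $h+\tau$. Suppose that this holds for the first $j-1$ indices. The inclusion $\cS\subset F^{h,\tau}$ gives $i_j(F^{h,\tau})\le i_j(\cS)$. If the inequality were strict along a sequence of meshes with $h+\tau\to0$, then some fixed $i<i_j(\cS)$ would occur infinitely often. Choose a point of $(F^{h,\tau})_j$ for each of these meshes. Since $\cS$ is compact, a subsequence of these points converges to a point of $\cS$. The limit lies in the first $j-1$ closed balls and within $2^{-j}$ of $z_i$. This contradicts the minimality of $i_j(\cS)$ and proves the claim.

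For fixed $j$ and small $h+\tau$ we have $N\ge j$. Then $(F^{h,\tau})_N$ and $u^*$ lie in the same ball of radius $2^{-j}$, so that
$$
\|u^*_{h,\tau}-u^*\|_Y\le2^{1-j}+\rho .
$$
Since $j$ is arbitrary, $u^*_{h,\tau}\to u^*$ in $Y$. \qed

\end{document}
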